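\documentclass[twocolumn,aps,prl,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Total reduction of the quantum anomaly in a quasi-2D Fermi superfluid: Exact sum rules at the dimensional crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quantum anomaly shifts the breathing mode frequency $\omega_B$ of a trapped two-dimensional (2D) Fermi gas away from twice the trapping frequency $\omega_\perp$. The axial confinement used in experiments weakens this shift, by an amount that has so far been estimated with approximate many-body theories or effective-range models. Here, we determine the total reduction exactly for the full three-dimensional problem. Integrated over the logarithm of the atom number, the anomaly $1-4\omega_\perp^2/\omega_B^2$ falls short of its strictly 2D value plus the ideal-gas crossover by $\ln(1/\xi)\simeq0.98$, where $\xi$ is the Bertsch parameter. This holds for every scattering length. A second sum rule, fixed by the dimer binding energy, constrains where the crossover takes place. At unitarity, the anomaly at each atom number is set by the slope of the axial cloud width. All three relations extend to nonzero entropy, and they give parameter-free tests of theories and measurements at strong coupling.
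\end{abstract}

\maketitle

Scale invariance is one of the few sources of exact results for strongly correlated matter. The best-known case in cold atoms is the three-dimensional (3D) unitary Fermi gas, whose $s$-wave scattering length $a_{3D}$ diverges. Its ground-state energy is that of an ideal gas multiplied by a pure number, the Bertsch parameter $\xi=0.376(5)$ \cite{Ku2012}. In an isotropic trap, an $SO(2,1)$ symmetry pins its breathing mode at twice the trapping frequency \cite{Pitaevskii1997,Werner2006}.

In two dimensions (2D), the contact interaction has this symmetry only at the classical level. Renormalization brings in a scattering length $a_{2D}$, and the breathing frequency $\omega_B$ moves away from $2\omega_\perp$ \cite{Olshanii2010}. For fermions at zero temperature, this quantum anomaly should reach about $10\%$ \cite{Hofmann2012,Taylor2012,Gao2012}. Experiments approach the 2D regime with a large aspect ratio $\lambda=\omega_z/\omega_\perp$, and their dimensionality is controlled by $\nu\equiv N/N_{2D}$, where $N$ is the atom number and $N_{2D}=\lambda^2$.

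The shifts measured at Heidelberg \cite{Holten2018} and Swinburne \cite{Peppler2018} are only $1.3\%$ and $2.5\%$, and they turn negative as $\nu$ grows. Hu \textit{et al.} \cite{Hu2019} traced the reduction to the confinement-induced effective range $R_s$, using mean-field and Gaussian pair fluctuation (GPF) theories. Their picture was refined with Monte Carlo input \cite{Wu2020} and supported by 2D calculations with up to six atoms \cite{Yin2020}. Related studies cover weakly interacting bosons \cite{Merloti2013}, hard-wall confinement \cite{Toniolo2018}, and Monte Carlo energies of layered or confined gases \cite{Carlson2014,Dimers2025}. To our knowledge, no exact value of the reduction is available for the strongly interacting quasi-2D gas. Moreover, the Heidelberg data follow the GPF curve of Ref.~\cite{Hu2019}, while the Swinburne data lie closer to the mean-field curve, a difference that was left unexplained there.

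The difficulty is that near resonance the Fermi energy, the dimer binding energy and $\hbar\omega_z$ are all comparable, so there is no small parameter. In this work, we avoid the need for one. The anomaly is a total derivative with respect to $\ln N$, and the gas is universal at both ends of the crossover. This fixes the total reduction [Eq.~(\ref{eq:rule1})] and a weighted integral that locates the crossover [Eqs.~(\ref{eq:rule2})--(\ref{eq:J})]. We also obtain a local relation between the anomaly and the axial width [Eq.~(\ref{eq:width})]. No axial level is discarded and no effective 2D Hamiltonian is used.

\textit{Theoretical framework}. --- We consider atoms of mass $M$, equally shared between two spin states, with
\begin{equation}
\mathcal H=\sum_{i=1}^N\left[\frac{\mathbf p_i^2}{2M}+\frac M2\left(\omega_\perp^2\rho_i^2+\omega_z^2z_i^2\right)\right]+\mathcal H_{\rm int}.
\end{equation}
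Here, $\mathcal H_{\rm int}$ is the 3D zero-range interaction between unlike spins, with any $a_{3D}\neq0$. We denote the energy and entropy per atom by $e$ and $s$. The trap energies per atom are $V_\perp=M\omega_\perp^2\langle\rho^2\rangle/2$ and $V_z=M\omega_z^2\langle z^2\rangle/2$. Unless units are shown, we set $\hbar=M=\omega_z=k_B=1$. Lengths are then in units of $a_z=\sqrt{\hbar/M\omega_z}$, and $\nu=N\omega_\perp^2$.

As in Refs.~\cite{Hu2019,Wu2020,Yin2020}, we define the breathing frequency through the compressibility \cite{Menotti2002},
\begin{equation}
\omega_B^2=-\frac{2\langle\rho^2\rangle}{\partial\langle\rho^2\rangle/\partial\omega_\perp^2},
\label{eq:wB}
\end{equation}
at fixed $N$, $s$, $\omega_z$ and $a_{3D}$. At $s=0$, $\omega_B^{-2}$ is exactly the average of $\omega_n^{-2}$ over the states excited by $\sum_i\rho_i^2$, taken with their $f$-sum weights. Thus $\omega_B$ is the mode frequency when one mode dominates, and an upper bound on the lowest frequency otherwise. In the strictly 2D gas it matches the hydrodynamic eigenfrequency to $0.1\%$ \cite{Yin2020}. At $s>0$, Eq.~(\ref{eq:wB}) defines the corresponding thermodynamic frequency. All our statements refer to this $\omega_B$.

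We measure the anomaly by
\begin{equation}
\mathcal A\equiv1-\frac{4\omega_\perp^2}{\omega_B^2}.
\end{equation}
A $10\%$ upshift gives $\mathcal A\simeq0.17$, and the 3D unitary value $\omega_B=\sqrt3\,\omega_\perp$ \cite{DeRosi2015} gives $\mathcal A=-1/3$. Let $t=\ln\omega_\perp^2$. The adiabatic Hellmann-Feynman theorem gives $\partial_te=V_\perp$, and Eq.~(\ref{eq:wB}) gives $\partial_t\ln V_\perp=1-2\omega_\perp^2/\omega_B^2$. Hence, for any $N$,
\begin{equation}
\frac{\partial e}{\partial t}=V_\perp,\qquad
\frac{\partial}{\partial t}\ln\frac{V_\perp^2}{\omega_\perp^2}=\mathcal A .
\label{eq:basic}
\end{equation}
A scaling form of the second relation was used to compute the 2D anomaly in Refs.~\cite{Gao2012,Yin2020}. We shall integrate it instead.

For $N\to\infty$ at fixed $\nu$, the local density approximation (LDA) becomes exact in the plane. Let $P(\mu,T)$ be the exact 2D pressure of the axially confined gas, and let $W=\int_{-\infty}^\mu P\,d\mu'$. The grand potential of the cloud is $\Omega=-2\pi W/\omega_\perp^2$, with $\mu$ the global chemical potential. Differentiating it, we find
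\begin{equation}
\nu=2\pi P,\qquad V_\perp=W/P,\qquad s=\partial_TW/P .
\label{eq:LDA}
\end{equation}
All quantities per atom therefore depend on $N$ and $\omega_\perp$ only through $\nu$. We may replace $\partial_t$ by $\partial/\partial\ln\nu$, which in an experiment is $\partial/\partial\ln N$.

The only further input is the behavior of the gas in two limits.

(i) \emph{Dilute limit}. For $\nu\to0$ at fixed $s$, the temperature tends to zero. The atoms bind into dimers, whose binding energy $\epsilon_B$ is positive for every $a_{3D}$ \cite{Petrov2001}, and
\begin{equation}
e\to\mu_m=(\hbar\omega_z-\epsilon_B)/2 .
\end{equation}
The dimers repel each other and form no larger clusters. This is known from few-body calculations on both sides of the resonance \cite{Petrov2003,Petrov2004}, and we adopt it throughout, as is standard for the BCS-BEC crossover. The gas is then a dilute 2D Bose gas of mass $2M$. At $s=0$, its pressure is $P\simeq(\delta^2/\pi)\ln(1/\delta)$ for $\delta=\mu-\mu_m\to0^+$ \cite{Schick1971}. Equation~(\ref{eq:LDA}) gives $\nu\simeq2\delta^2\ln(1/\delta)$ and $V_\perp\simeq\delta/3$, so that
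\begin{equation}
V_\perp^2=\frac{\nu}{9\ln(1/\nu)}\,[1+o(1)].
\label{eq:dilute}
\end{equation}
The dimer-dimer scattering length enters only the $o(1)$ term. At $s>0$, the dimer coupling again vanishes logarithmically, and $V_\perp^2/\nu$ tends to its value for an ideal Bose gas of dimers at the same entropy. In both cases, the leading behavior is independent of $a_{3D}$ and is shared by the strictly 2D Fermi gas at any $a_{2D}$.

(ii) \emph{Dense limit}. For $\nu\to\infty$, the LDA also applies along $z$. We label its predictions, at the same $a_{3D}$ and $s$, by ``3D''. The leading corrections are of second order in gradients \cite{Son2006}, i.e., of relative order $(\hbar\omega_z/E_F)^2\sim\nu^{-2/3}$, with $E_F$ the Fermi energy. Since $E_F\sim\nu^{1/3}$,
\begin{equation}
e-e_{3D}=O(\nu^{-1/3}),\quad V_\perp-V_{3D}=O(\nu^{-1/3}).
\label{eq:dense}
\end{equation}
The Fermi wavevector grows as $\nu^{1/6}$, so the gas becomes unitary for every $a_{3D}\ne0$. Let $e_U(s)$ and $e_F(s)$ be the energies of the unitary and ideal 3D gases in the same trap, and define
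\begin{equation}
\xi(s)=\left[e_U(s)/e_F(s)\right]^2 .
\end{equation}
The virial theorem \cite{Thomas2005} gives $V_\perp=e/3$ for both gases, so their values of $V_\perp$ have the ratio $\sqrt{\xi(s)}$. At $s=0$, $\xi(0)=\xi$, and the unitary gas has
\begin{equation}
V_{3D}=c\,\nu^{1/3},\qquad c=3^{1/3}\sqrt\xi/4\simeq0.221 .
\label{eq:c}
\end{equation}

\textit{Universal reduction at the dimensional crossover}. --- Two contributions to $\mathcal A$ are expected from the outset. The first is the anomaly $\mathcal A_{2D}$ of the strictly 2D zero-range gas at the same $N$, $\omega_\perp$ and $s$. The second is the shift $\mathcal A_{\rm id}$ that Eq.~(\ref{eq:wB}) gives for an ideal gas as it fills the axial levels. At $s=0$, $\mathcal A_{\rm id}$ is known in closed form (see Supplemental Material) and vanishes for $\nu<1$. The remainder $\mathcal A-\mathcal A_{2D}-\mathcal A_{\rm id}$ is the joint effect of interactions and confinement, which at small $\nu$ is the reduction discussed in Ref.~\cite{Hu2019}. Our main result is that
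\begin{equation}
\int_0^\infty\frac{dN}{N}\left(\mathcal A-\mathcal A_{2D}-\mathcal A_{\rm id}\right)=\ln\xi(s)
\label{eq:rule1}
\end{equation}
for every $a_{3D}\neq0$ and every choice of $a_{2D}$.

To derive it, let $V_{2D}$ and $V_{\rm id}$ be the values of $V_\perp$ in the two reference systems, and let $V_0$ be its value in an ideal, strictly 2D Fermi gas. The last system is scale invariant and has $\mathcal A=0$. Applying Eq.~(\ref{eq:basic}) to all four systems, we obtain
\begin{equation}
\mathcal A-\mathcal A_{2D}-\mathcal A_{\rm id}=\frac{d\ln Q^2}{d\ln\nu},\quad
Q\equiv\frac{V_\perp V_0}{V_{2D}V_{\rm id}} .
\label{eq:Q}
\end{equation}
As $\nu\to0$, the limit (i) gives $V_\perp/V_{2D}\to1$. The ideal gas freezes into the lowest axial level, so $V_0/V_{\rm id}\to1$ as well. Thus $Q\to1$. As $\nu\to\infty$, the coupling of the strictly 2D gas vanishes logarithmically, so $V_0/V_{2D}\to1$. The limit (ii) gives $V_\perp/V_{\rm id}\to\sqrt{\xi(s)}$. Thus $Q^2\to\xi(s)$, and integrating Eq.~(\ref{eq:Q}) yields Eq.~(\ref{eq:rule1}).

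The right-hand side is negative at every entropy. Indeed, Tan's adiabatic relation \cite{Tan2008},
\begin{equation}
\left(\frac{\partial E}{\partial a_{3D}^{-1}}\right)_{S}=-\frac{\mathcal C}{4\pi},
\label{eq:Tan}
\end{equation}
with the contact $\mathcal C>0$, shows that the energy falls all the way from the ideal gas to unitarity. The confinement therefore causes a net reduction of the anomaly, and this conclusion does not rely on any approximate treatment of pair fluctuations. In the ground state,
\begin{equation}
\ln\xi=-0.98(1).
\end{equation}
This is the area of a $10\%$ upshift sustained over about $2.4$ decades in atom number. At high entropy the deficit fades as $\ln\xi(s)\simeq-\exp(4-s)/6$.

The result has three further consequences. First, it is independent of how $a_{2D}$ is matched to $a_{3D}$, a choice on which effective 2D descriptions differ \cite{Wu2020}. Second, subtracting Eq.~(\ref{eq:rule1}) at two scattering lengths gives an equal-area law,
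\begin{equation}
\int_0^\infty\frac{dN}{N}\left[\mathcal A(a_{3D})-\mathcal A(a_{3D}')\right]=0 .
\end{equation}
Tuning the magnetic field can thus move the anomaly along the $N$ axis but cannot change its total, and any two distinct curves $\omega_B(N)$ at the same entropy must cross. Third, a two-channel model with $R_s<0$ gives $-\infty$ on the left of Eq.~(\ref{eq:rule1}) (see Supplemental Material). Such a model describes the onset of the reduction, but it cannot give the total.

Equation~(\ref{eq:rule1}) does not say at which $\nu$ the deficit builds up. A second sum rule supplies information of this kind. Integrating the first of Eqs.~(\ref{eq:basic}), we have $e=\mu_m+\int_0^\nu V_\perp\,d\ln\nu'$. The same formula holds for $e_{3D}$, with $\mu_m$ replaced by $-\epsilon_B^{3D}/2$. Here $\epsilon_B^{3D}=\hbar^2/(Ma_{3D}^2)$ for $a_{3D}>0$, and it is zero otherwise. We subtract the two expressions, let $\nu\to\infty$ and use Eq.~(\ref{eq:dense}), to find
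\begin{equation}
\int_0^\infty\frac{dN}{N}\left(V_{3D}-V_\perp\right)=\frac{\hbar\omega_z-\epsilon_B+\epsilon_B^{3D}}{2}.
\label{eq:rule2}
\end{equation}
The right-hand side is a two-body quantity and does not depend on the entropy. It runs from $\hbar\omega_z/2$ in the BCS limit to $\hbar\omega_z/4$ in the BEC limit.

\textit{Breathing mode of the unitary gas}. --- At $a_{3D}=\pm\infty$, the second sum rule becomes a direct constraint on $\omega_B$. From Eq.~(\ref{eq:basic}),
\begin{equation}
\frac{d(3V_\perp-e)}{d\ln\nu}=2V_\perp\left(1-\frac{3\omega_\perp^2}{\omega_B^2}\right).
\end{equation}
The quantity $3V_\perp-e$ starts from $-\mu_m$. It tends to zero by Eq.~(\ref{eq:dense}), because $e_{3D}=3V_{3D}$. Hence, at any entropy,
\begin{equation}
\int_0^\infty\frac{dN}{N}\,M\omega_\perp^2\langle\rho^2\rangle\left(1-\frac{3\omega_\perp^2}{\omega_B^2}\right)=\mu_m ,
\label{eq:rule2u}
\end{equation}
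where $\mu_m\simeq0.378\,\hbar\omega_z$ \cite{Petrov2001,Hu2019}.

The cloud size can also be eliminated. The logarithmic slope of $V_\perp/\nu^{1/3}$ is
\begin{equation}
\alpha=\frac23\left(1-\frac{3\omega_\perp^2}{\omega_B^2}\right),
\end{equation}
so that $V_\perp=V_{3D}\exp(-G)$ with $G(\nu)=\int_\nu^\infty\alpha\,d\ln\nu'$. Inserting this in Eq.~(\ref{eq:rule2}), we obtain a condition on the frequencies alone,
\begin{equation}
J\equiv\int_0^\infty\frac{d\nu}{\nu^{2/3}}\left[1-\exp(-G)\right]
=\frac{\mu_m}{c}\,\frac{e_U(0)}{e_U(s)} .
\label{eq:J}
\end{equation}
In the ground state $J=1.71(1)$. A thermodynamically consistent approximation with the correct $\mu_m$ and a dense limit of the form (\ref{eq:dense}) obeys Eq.~(\ref{eq:J}) with its own Bertsch parameter. The values $\xi=0.40$ of GPF theory and $\xi=0.59$ of mean-field theory give $J=1.66$ and $J=1.36$. By this measure the GPF crossover is accurate to $3\%$, while the mean-field crossover is off by $20\%$.

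Equation~(\ref{eq:J}) limits how early the crossover can end. Suppose that $\omega_B\le\omega_{\max}$ at all $\nu$, and that $\omega_B\le\sqrt3\,\omega_\perp$ for $\nu>\nu_3$. Let $\alpha_0>0$ be the value of $\alpha$ at $\omega_{\max}$. Then $G\le\alpha_0\ln(\nu_3/\nu)$ below $\nu_3$ and $G\le0$ above it, which gives
\begin{equation}
J\le\frac{9\alpha_0}{1+3\alpha_0}\,\nu_3^{1/3}.
\label{eq:bound}
\end{equation}
The Swinburne experiment found at most $\omega_B\simeq2.05\,\omega_\perp$, and reported that the 3D value is reached at $\nu\approx3$ \cite{Peppler2018}. For this $\omega_{\max}$, Eq.~(\ref{eq:bound}) requires $\nu_3\ge3.8$ in the ground state. This is so even if the frequency stays at its maximum until $\nu_3$, whereas the measured frequency starts to fall at once.

Taken literally, the reported curve is therefore not that of the ground state. Either a tail above $\sqrt3\,\omega_\perp$ persists at large $\nu$, possibly within the error bars, or the entropy matters. Since $\partial e_U/\partial s=T>0$, heating always lowers $J$, and raising $e_U$ by $25\%$ brings it down to the mean-field value. This offers a possible reason why one data set resembles the mean-field curve. It is not a fit, since $s$ was not held fixed in the experiments.

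We finally turn to a local relation. By dimensional analysis, $e$ is homogeneous of degree one in $(\omega_\perp,\omega_z,a_{3D}^{-2})$. Euler's theorem and Eq.~(\ref{eq:Tan}) give the known virial theorem \cite{Thomas2005,Tan2008},
\begin{equation}
e=2V_\perp+2V_z-\frac{\mathcal C}{8\pi Na_{3D}}.
\end{equation}
We differentiate it with respect to $t$ at fixed $N$, and use $\partial_te=V_\perp$ and $2\partial_tV_\perp=(1+\mathcal A)V_\perp$. For any $N$, $s$ and $a_{3D}$, the result is
\begin{equation}
\mathcal A\,V_\perp=-2\,\frac{\partial V_z}{\partial t}+\frac{1}{8\pi Na_{3D}}\frac{\partial\mathcal C}{\partial t}.
\end{equation}
At unitarity the contact drops out, and for a large cloud
\begin{equation}
1-\frac{4\omega_\perp^2}{\omega_B^2}=-\frac{2\lambda^2}{\langle\rho^2\rangle}\,\frac{\partial\langle z^2\rangle}{\partial\ln N}.
\label{eq:width}
\end{equation}
In the strictly 2D theory the anomaly is carried by the contact \cite{Hofmann2012}. In the real unitary gas it is carried entirely by the axial width. An upshift occurs if and only if the cloud becomes \emph{thinner} as atoms are added, and $\omega_B$ equals $2\omega_\perp$ exactly where the width is stationary.

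In the dilute ground state, $\mathcal A\simeq1/\ln(1/\nu)$, which is the bosonic anomaly of Ref.~\cite{Olshanii2010} for dimers. With Eq.~(\ref{eq:dilute}) and $V_z\to\mu_m/2$, we find
\begin{equation}
\frac{\langle z^2\rangle}{a_z^2}\simeq0.378-\frac{2\sqrt\nu}{3\ln^{3/2}(1/\nu)}\qquad(\nu\to0).
\end{equation}
At large $\nu$ the width grows, as $\langle z^2\rangle\simeq c\,\nu^{1/3}a_z^2$. It therefore passes through a minimum below the width of an isolated dimer. The dip is a percent-level effect in the trapped cloud, and should be distinguished from the width after expansion measured in Ref.~\cite{Dyke2016}.

\textit{Conclusions}. --- We have shown that the confinement-induced reduction of the quantum anomaly, integrated over $\ln N$, equals $\ln(1/\xi)$ at every scattering length. A second sum rule ties the crossover to the dimer binding energy, and at unitarity the anomaly is fixed at each $N$ by the axial width. The sum rules are exact given the two standard limits (i) and (ii), which we have not proved mathematically. They do not determine the whole curve $\omega_B(N)$. For weak attraction, for example, the deficit builds up only at $\nu\gg1$, where the gas becomes unitary. The value of the shift at $\nu\simeq0.2$ still requires a many-body calculation or a measurement of the width, and a calculation of the full crossover can now be checked against Eqs.~(\ref{eq:rule1}), (\ref{eq:J}) and (\ref{eq:width}).

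\section*{Supplemental Material}

\subsection*{Ideal gas at the dimensional crossover}

At $s=0$, define $\sigma_k=\sum_{j\ge0}(\mu-j-\tfrac12)_+^k$, where $(x)_+=\max(x,0)$. The ideal gas has $P=\sigma_2/2\pi$, so Eq.~(\ref{eq:LDA}) gives $\nu=\sigma_2$ and $V_{\rm id}=\sigma_3/(3\sigma_2)$. Using $d\sigma_k/d\mu=k\sigma_{k-1}$ in Eq.~(\ref{eq:basic}), we find
\begin{equation}
\mathcal A_{\rm id}=-3\left(1-\frac{\sigma_2^2}{\sigma_1\sigma_3}\right).
\end{equation}
This vanishes when a single level is occupied, is otherwise negative by the Cauchy-Schwarz inequality, and tends to $-1/3$.

The Euler-Maclaurin formula gives $\sigma_2=\mu^3/3-\mu/12+O(1)$ and $\sigma_3=\mu^4/4-\mu^2/8+O(1)$. With $e=\mu-V_{\rm id}$, it follows that $3V_{\rm id}-e\simeq-1/(4\mu)$ at large $\mu$. At $\nu\to0$ the same quantity equals $-1/2$. This confirms the rate in Eq.~(\ref{eq:dense}), as well as Eq.~(\ref{eq:rule2u}) with $\epsilon_B=0$.

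Since $V_{\rm id}=\sqrt\nu/3$ for $\nu<1$ and $V_{\rm id}\simeq(3\nu)^{1/3}/4$ for $\nu\to\infty$, the ideal gas can be removed from Eq.~(\ref{eq:rule1}). With $\theta$ the step function, the ground-state rule reads
\begin{equation}
\int_0^\infty\frac{d\nu}{\nu}\left[\mathcal A-\mathcal A_{2D}+\frac{\theta(\nu-1)}{3}\right]=\ln\frac{3^{8/3}\xi}{16},
\end{equation}
which is approximately $-0.82$.

\subsection*{High entropy}

At small fugacity $\zeta$, unitary interactions add $1/\sqrt2$ to the second virial coefficient of the uniform gas \cite{Ho2004}. In a 3D harmonic trap this is divided by $2^{3/2}$, so $\delta\Omega=-NT\zeta/4$. To first order, $\delta\Omega$ at fixed $\mu$ and $T$ equals $\delta E$ at fixed $N$ and $S$. The classical gas has $e=3T$ and $s=4-\ln\zeta$. Hence $\delta e/e=-\zeta/12$, and $\ln\xi(s)\simeq-\exp(4-s)/6$.

\subsection*{Finite ranges of atom number}

Experiments cover a finite range of $\nu$. Integrating Eq.~(\ref{eq:basic}) from the dilute limit gives
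\begin{equation}
\int_0^\nu\frac{d\nu'}{\nu'}\left(\mathcal A_{2D}-\mathcal A\right)=2\ln\frac{\langle\rho^2\rangle_{2D}}{\langle\rho^2\rangle}.
\end{equation}
One measurement of the cloud size therefore accounts for the whole unmeasured part of Eq.~(\ref{eq:rule1}) at low density. At unitarity $3V_\perp-e=V_\perp-2V_z$, so the integral in Eq.~(\ref{eq:rule2u}) over any interval equals the change of $V_\perp-2V_z$ across it.

The conclusion drawn from Eq.~(\ref{eq:bound}) is insensitive to the unmeasured dilute region. For $\omega_{\max}=2.05\,\omega_\perp$ we have $\alpha_0=0.191$, and $\nu_3=3$ gives $J\le1.58$. Suppose instead that $\omega_B$ reaches $2.2\,\omega_\perp$, i.e., $\alpha_1=0.253$, for all $\nu<\nu_1=0.1$. The bound then increases by
\begin{equation}
\nu_1^{1/3}\left(\frac{\nu_1}{\nu_3}\right)^{\alpha_0}\left[\frac{3}{1+3\alpha_0}-\frac{3}{1+3\alpha_1}\right]\simeq0.05,
\end{equation}
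and remains below $1.71$.

\subsection*{Few atoms}

Equation~(\ref{eq:basic}) needs no LDA. Take an even $N$ at unitarity and $s=0$, and raise $\omega_\perp$ from zero to $\omega_z$. For $\omega_\perp\to0$, the dimers decouple and occupy the oscillator ground state, so $V_\perp/\omega_\perp\to1/4$. In the isotropic trap, a ground state with zero angular momentum and energy $E_N$ has $V_\perp=E_N/3N$. Therefore
\begin{equation}
\int_{\omega_\perp<\omega_z}\mathcal A\,dt=2\ln\frac{4E_N}{3N\hbar\omega_z}.
\end{equation}
The known energies $E_2=2\hbar\omega_z$ \cite{Busch1998} and $E_4\simeq5.01\,\hbar\omega_z$ \cite{Yin2015} give $0.58$ and $1.03$. For large $N$, $E_N\simeq\frac34\sqrt\xi\,(3N)^{1/3}N\hbar\omega_z$, and the right-hand side becomes $\ln\xi+\frac23\ln(3N)$. The second term is common to the ideal gas, so we recover the constant in Eq.~(\ref{eq:rule1}).

\subsection*{Other axial potentials}

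Let the axial potential be proportional to $|z|^p$, with $s=0$, and assume that the limit (i) still applies. In the dense limit, the axial LDA gives $P\simeq\xi^{-3/2}P_{\rm id}\propto\xi^{-3/2}\mu^{5/2+1/p}$, and $V_\perp\propto\mu$. At fixed $N\omega_\perp^2$, we thus have $V_\perp/V_{\rm id}\to\xi^{3p/(5p+2)}$. The right-hand side of Eq.~(\ref{eq:rule1}) becomes
\begin{equation}
\frac{6p}{5p+2}\,\ln\xi .
\end{equation}
Hard walls ($p\to\infty$) therefore remove $20\%$ more of the integrated anomaly than a harmonic trap does.

\subsection*{Two-channel model}

In the two-channel model of Refs.~\cite{Hu2019,Wu2020}, we measure $\mu$ from the axial zero-point energy. A trial state made of a coherent molecular field and a BCS state gives the single-channel mean-field pressure, with the coupling evaluated at the pair energy $2\mu$. For $\mu>0$, the variational principle then yields
\begin{equation}
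P\ge\frac{1}{2\pi}\left(\mu+\frac{\epsilon}{2}\right)^2,\qquad
\epsilon=\frac{\exp(2|R_s|\mu)}{a_{2D}^2}.
\end{equation}
By Eq.~(\ref{eq:LDA}), $\mu=O(\ln\nu)$ at large $\nu$. Because $P$ increases with $\mu$, $V_\perp=W/P$ cannot exceed the distance of $\mu$ from the threshold at which $P$ vanishes. Thus $V_\perp=O(\ln\nu)$ and $Q^2=O(\nu^{-2/3}\ln^2\nu)\to0$, and the integral in Eq.~(\ref{eq:rule1}) diverges to $-\infty$.

\end{document}
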